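\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\sys}{\mathcal{S}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\refs}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Dynamical mixing is the only route to decoherence without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum system can lose coherence without becoming entangled with its environment, but in the known examples the environment then learns nothing about the system and Quantum Darwinism fails. For mixed environments, this link has so far been established only for pure dephasing. In this Letter, we prove it for every continuous unitary evolution of a finite-dimensional system and an initially uncorrelated environment of any dimension, in any state. No initial state of the system ever becomes entangled if and only if, at each time, the system has undergone a random unitary selected by a classical label that the environment held from the start. In every other case some initial state develops a negative partial transpose, and almost all pure states do when the environment is finite. We also classify the instantaneous collisions whose outputs all have a positive partial transpose, and show that a record shared by system and environment implies distillable secret key between them. Distillable entanglement is not implied: we construct a collision that makes a coarse-grained observable objective, to any accuracy, while creating only bound entanglement.
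\end{abstract}
\maketitle

{\it Introduction -} Two effects of the environment are held responsible for the classical appearance of the world. The first is decoherence, which suppresses superpositions of the pointer states of an open system~\cite{Breuer2002,Zurek2003}. The second is Quantum Darwinism (QD), in which many fragments of the environment acquire records of the pointer value, so that independent observers can read it and agree~\cite{Zurek2009,Horodecki2015}. If the total state is pure, both effects come with entanglement between the system $\sys$ and its environment $\env$. Realistic environments are mixed, however, and decoherence can then occur while $\sys$ and $\env$ stay separable~\cite{Eisert2002,Pernice2011}.

Garc\'ia-P\'erez {\it et al.}~\cite{Garcia2020} gave a transparent example. A qubit collides with ancillae at random times, each collision is a product unitary, and the randomness alone produces dephasing and even information back-flow. They named this mechanism dynamical mixing. QD is absent from their model until entangling emitters are added, which led them to argue that objectivity requires entanglement although decoherence does not. Their example leaves open whether there are other entanglement-free mechanisms, and whether any of them can produce records.

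The answer is known in two settings. The first is pure dephasing, where the interaction is a unitary controlled by a fixed basis of $\sys$. Here there are exact separability criteria~\cite{Roszak2015,Roszak2018}, recently examined for mixed qubit preparations as well~\cite{Strzalka2026}. Roszak and Korbicz proved that separability forbids records~\cite{Roszak2019}, and the entanglement can be bounded by the information gained~\cite{Vedral2003,Takahashi2025}. Lin {\it et al.} showed that separability forces the reduced dynamics to be a mixture of unitaries, and left dynamics beyond pure dephasing as an open question~\cite{Lin2025}. The second setting is an arbitrary interaction with a pure environment. Here Busch showed that a non-entangling coupling is either local or a swap, and that information transfer therefore needs at least transient entanglement~\cite{Busch2003}. The first setting excludes energy exchange and non-commuting couplings, while the second excludes decoherence without entanglement altogether.

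In this Letter we remove both restrictions. We show that, for any continuous evolution and any state of the environment, dynamical mixing is the only alternative to entanglement. We then treat instantaneous collisions, for which a second possibility exists, and determine what kind of entanglement a record implies. Complete proofs are given in the Supplemental Material (SM).

{\it Evolutions that never entangle -} The system has dimension $2\le d<\infty$. The environment has a separable Hilbert space, possibly of infinite dimension, and starts in an arbitrary density operator $\rho$, uncorrelated with $\sys$. It includes everything that influences the system, and in particular any source of classical randomness. A joint unitary $U$ takes a preparation $a$ of the system to
\begin{equation}
\N[a]=U(a\otimes\rho)U^\dagger .
\end{equation}
We write $\psi$ for $\proj{\psi}$ and $\Gamma$ for transposition on $\sys$. A state $\sigma$ is PPT if $\sigma^\Gamma\ge0$ and NPT otherwise. NPT states are entangled~\cite{Peres1996}, and no pure entanglement can be distilled from PPT states~\cite{Horodecki1998}.

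We say that $U$ acts on $\rho$ by {\it dynamical mixing} if there are orthonormal families $\{\ket{f_k}\}$ and $\{\ket{e_k}\}$ in $\env$, and unitaries $W_k$ on $\sys$, such that $\rho=\sum_kp_k\proj{f_k}$ and
\begin{equation}\label{eq:mixing}
U\ket{\psi}\ket{f_k}=W_k\ket{\psi}\otimes\ket{e_k}\quad\text{for all }\psi .
\end{equation}
The joint state is then
\begin{equation}\label{eq:mixed_state}
\N[a]=\sum_kp_k\,W_kaW_k^\dagger\otimes\proj{e_k}.
\end{equation}
At any given time, the non-entangling model of Ref.~\cite{Garcia2020} has this form, with $k$ listing the ancillae that have collided.

Let $U_t$, $0\le t\le t_f$, be a strongly continuous family of unitaries with $U_0=\id$. This covers every time-independent Hamiltonian, bounded or not, as well as driven evolutions. Our main result is the following.

{\it Theorem 1.} The following statements are equivalent.
\begin{itemize}
\item[(a)] $\N_t[\psi]$ is separable for all pure $\psi$ and all $t$.
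\item[(b)] $\N_t[\psi]$ is PPT for all pure $\psi$ and all $t$.
\item[(c)] For every $t$, $U_t$ acts on $\rho$ by dynamical mixing.
\end{itemize}
If they fail, some member of a finite list of pure states, which depends only on $d$, becomes NPT at some time. If they fail and $\rho$ has finite rank, almost every pure state becomes NPT at some time.

For a qubit, a list of twelve states suffices. The basis $\{\ket{f_k}\}$ may depend on $t$ if $\rho$ is degenerate, so (c) is a statement about each time separately.

Theorem 1 has two direct consequences. First, the state of the environment in Eq.~\eqref{eq:mixed_state} is $\sum_kp_k\proj{e_k}$, whatever the preparation. Without entanglement, therefore, neither a fragment nor the whole environment ever holds any information on how the system was prepared. Correlations of broadcast form can still appear~\cite{Roszak2020}, but they record the noise label $k$. Likewise, information that flows back to the system~\cite{Breuer2009} was stored in correlations with $k$ and was never present in $\env$ alone.

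Second, the channels that can be reached without ever creating entanglement are exactly the mixtures of unitaries. Necessity follows from Eq.~\eqref{eq:mixed_state}, and a Hamiltonian $\sum_kH_k\otimes\proj{k}$ with diagonal $\rho$ realises any such mixture. For a qubit these are precisely the unital channels~\cite{Landau1993}. A reduced map that is not a mixture of unitaries, such as relaxation towards a state other than $\id/d$, thus certifies that some preparation has been NPT with the environment. This extends the witness of Ref.~\cite{Lin2025} to arbitrary interactions. The entanglement is certified at some time up to the observation, rather than at the time of observation itself, as the example of a swap shows it must be.

{\it Instantaneous collisions -} Collision models treat each interaction as a single unitary and ignore the intermediate times. Information can then pass to the environment without entanglement, for instance through a swap. The next result describes all the possibilities.

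{\it Theorem 2.} For a unitary $U$, the state $\N[\psi]$ is PPT for every pure $\psi$ if and only if $\rho=\rho_{\rm m}+\rho_{\rm x}$, with $\rho_{\rm m},\rho_{\rm x}\ge0$, where $U$ acts on $\rho_{\rm m}$ by dynamical mixing and the map
\begin{equation}\label{eq:exchange}
a\mapsto\left[U(a\otimes\rho_{\rm x})U^\dagger\right]^\Gamma
\end{equation}
is completely positive. The two parts can be chosen to have orthogonal supports and to leave the environment in orthogonal subspaces.

We call $\rho_{\rm x}$ the exchange part. There the system ends up PPT with the environment and any reference taken together, so it keeps none of the distillable entanglement that it may have had. For pure $\rho$ only one part survives, and we recover the alternative of Ref.~\cite{Busch2003} for a finite system. For pure dephasing the exchange part vanishes (see SM), and we recover the mixed-unitary form of Ref.~\cite{Lin2025}.

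The proof starts from the fact that partial transposition preserves overlaps. If all outputs are PPT, orthogonal preparations therefore give partial transposes with orthogonal supports. A positive map with this property splits into a part that preserves the order of matrix products and a part that reverses it. Since the system has the same dimension before and after the collision, the reversing part turns out to be selected by a projector on $\env$ alone, and to have the form of Eq.~\eqref{eq:mixing}. Theorem 1 then follows because the eigenvalues of $\rho_{\rm m}$ vary continuously in time but belong to the countable spectrum of $\rho$. They cannot change, so no exchange part can develop.

{\it Quantum Darwinism -} Theorem 1 does not say how much entanglement is needed, and information transfer alone can be arbitrarily cheap. Suppose that $\env$ holds a uniformly random label $j\in\{1,\dots,L\}$ and swaps the system into a register during the $j$th of $L$ time slots. The environment ends up with the whole preparation, yet the joint state is always within trace distance $1/L$ of a separable one. QD asks for more, namely that the system keep the value that the environment records. This requirement has a definite cost.

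Let $\{\Pi_z\}_{z=0}^{M-1}$ be the projectors of a pointer observable. They may have any rank, so that coarse-grained observables are included. Choose unit vectors $\ket{\psi_z}$ in the range of $\Pi_z$ and probabilities $q_z$. The probability that the interaction changes the pointer value is
\begin{equation}
\epsilon=1-\sum_zq_z\Tr\left[(\Pi_z\otimes\id)\,\N[\psi_z]\right].
\end{equation}
Let $\chi$ be the Holevo information of the ensemble $\{q_z,\Tr_\sys\N[\psi_z]\}$, which bounds the information about $z$ in any fragment of $\env$. We consider the superpositions
\begin{equation}
\ket{\Psi_x}=\sum_z\sqrt{q_z}\,e^{2\pi ixz/M}\ket{\psi_z},\quad 0\le x<M,
\end{equation}
and denote by $K_D$ the secret key that can be distilled from a state of $\sys$ and $\env$ against a holder of its purification. It vanishes on separable states and is a lower bound on the relative entropy of entanglement~\cite{Horodecki2005}.

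{\it Theorem 3.} For any finite-dimensional environment, any $\rho$ and any $U$,
\begin{equation}\label{eq:key}
\frac1M\sum_xK_D(\N[\Psi_x])\ge\chi-3\left[H_{\rm b}(\epsilon)+\epsilon\log(M-1)\right],
\end{equation}
where $H_{\rm b}$ is the binary entropy and logarithms are in base two. If $\epsilon=0$, then $K_D(\N[\Psi_x])\ge\chi$ for each $x$.

The bound does not depend on the size or the temperature of the environment. It is an equality for $\epsilon=0$, rank-one $\Pi_z$ and pure $\rho$. For pure preparations it extends the bounds of Refs.~\cite{Vedral2003,Takahashi2025} to degenerate and imperfectly conserved pointers. The reason that secrecy appears is simple: a purification of $\rho$ never meets the system, so it knows nothing about the value that $\sys$ and $\env$ come to share.

{\it Objectivity with bound entanglement -} For an exactly conserved pointer with rank-one projectors, $\chi$ equals the coherent information of the joint state, so the entanglement behind a record can be distilled~\cite{Devetak2005}. One might expect this in general. It fails for coarse-grained pointers, as we show by turning the PPT states with secret key of Refs.~\cite{Horodecki2005,Horodecki2008} into a collision.

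{\it Theorem 4.} Let $n\ge2$, $N\ge1$ and $p=1/(1+\sqrt n)$. Let $\sys=\mathbb C^2\otimes\mathbb C^n$, with pointer $\Pi_z=\proj z\otimes\id$. There are a finite environment containing $N$ record qubits, a state $\rho$ and a unitary $U$ such that, for every preparation $a$, the state $\N[a]$ is PPT and the system and the records are left in the state
\begin{equation}\label{eq:sbs}
\sum_{z=0}^1\Tr[\Pi_za]\,\frac{(1-p)\Pi_z+p\,\Pi_{1-z}}{n}\otimes\proj z^{\otimes N}.
\end{equation}

Every record holds the initial pointer value with certainty, and the system retains it with probability $1-p$. Equation~\eqref{eq:sbs} is within trace distance $p$ of a spectrum broadcast structure~\cite{Horodecki2015} for the pointer, with the remaining degrees of freedom of $\sys$ maximally mixed. For equiprobable pointer values, the mutual information between $\sys$ and any nonempty set of records has a flat plateau at $1-H_{\rm b}(p)$, while Eq.~\eqref{eq:key} gives at least $1-3H_{\rm b}(p)$ bits of key. Both tend to one as $n$ grows, although the distillable entanglement is zero for every preparation. If the collision occurs at a classically random time, as in Ref.~\cite{Garcia2020}, the joint state is a mixture of PPT states throughout. By Theorem 1, on the other hand, any continuous implementation of the collision must pass through NPT states.

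{\it Conclusions -} We have characterised the open dynamics of a finite system that never entangle it with an initially uncorrelated environment. They are exactly those produced by dynamical mixing, and they leave the environment with no information on the preparation. The connection between entanglement and objectivity suggested by a single collision model is therefore a general property of continuous quantum evolution. When the system keeps the recorded value, the entanglement persists after the interaction and supports a secret key, but it need not be distillable. Our results concern the whole environment: tracing out part of it can leave a separable state, as in Eq.~\eqref{eq:sbs}. Initial correlations between system and environment, and systems of infinite dimension, remain to be treated.

\onecolumngrid
\clearpage
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

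\section*{\large{Supplemental Material}}

\section{Structure of non-entangling collisions}
This section proves Theorem 2. We write $M_d$ for the $d\times d$ matrices, $E_{ij}=\ket i\bra j$, and
\begin{equation}
\Lambda[a]=\N[a]^\Gamma .
\end{equation}
Because $d$ is finite, $\Lambda[a]$ is trace class, and all the traces below converge. The ``if'' part of the theorem is immediate, since Eq.~\eqref{eq:mixed_state} is separable and the map in Eq.~\eqref{eq:exchange} is positive. After a preliminary lemma, we assume that $\Lambda[\psi]\ge0$ for all pure $\psi$ and derive the decomposition.

\subsection{PPT operators as pure as their marginal}
The following lemma is a variant, valid in infinite dimension, of the separability of low-rank PPT states~\cite{Horodecki2000}.

{\it Lemma.} Let $J=\sum_{\mu\nu}\ket\mu\bra\nu\otimes J_{\mu\nu}$ be a positive trace-class operator on $\mathbb C^D\otimes\env$ whose partial transpose $\tilde J$ on $\mathbb C^D$ is positive, and let $J_\env=\sum_\mu J_{\mu\mu}$. Then $\Tr J^2\le\Tr J_\env^2$. If equality holds, the blocks $J_{\mu\nu}$ commute and
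\begin{equation}\label{eq:lemma}
J=\sum_kp_k\proj{w_k}\otimes\proj{e_k},
\end{equation}
with $p_k>0$, unit vectors $\ket{w_k}$ and orthonormal vectors $\ket{e_k}$.

{\it Proof.} Put $K_\mu=(\bra\mu\otimes\id)J^{1/2}$ and $L_\mu=(\bra\mu\otimes\id)\tilde J^{1/2}$, so that $J_{\mu\nu}=K_\mu K_\nu^\dagger=L_\nu L_\mu^\dagger$. In the Hilbert-Schmidt norm,
\begin{equation}
\sum_{\mu\nu}\left\|K_\mu^\dagger L_\nu-K_\nu^\dagger L_\mu\right\|_2^2
=2\sum_{\mu\nu}\left(\Tr[J_{\mu\mu}J_{\nu\nu}]-\Tr[J_{\mu\nu}J_{\nu\mu}]\right)
=2\left(\Tr J_\env^2-\Tr J^2\right).
\end{equation}
This proves the inequality. In the case of equality $K_\mu^\dagger L_\nu=K_\nu^\dagger L_\mu$, and hence
\begin{equation}\label{eq:minors}
J_{\mu\nu}J_{\kappa\lambda}=K_\mu K_\nu^\dagger L_\lambda L_\kappa^\dagger=K_\mu K_\lambda^\dagger L_\nu L_\kappa^\dagger=J_{\mu\lambda}J_{\kappa\nu}.
\end{equation}
The second indices of a product of two blocks can thus be exchanged. Taking adjoints shows that the first indices can be exchanged too, and doing both shows that the blocks commute. They are compact and closed under adjoints, so they have a common orthonormal eigenbasis, in which $J=\sum_kj_k\otimes\proj{e_k}$ with $j_k\ge0$. By Eq.~\eqref{eq:minors}, all $2\times2$ minors of $j_k$ vanish, so its rank is at most one. $\square$

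\subsection{Splitting the partial transpose}
For operators $X=\sum_{ij}E_{ij}\otimes X_{ij}$ and $Y=\sum_{ij}E_{ij}\otimes Y_{ij}$ we have $\Tr_\sys[X^\Gamma Y^\Gamma]=\sum_{ij}X_{ji}Y_{ij}=\Tr_\sys[XY]$. Therefore, as operators on $\env$,
\begin{equation}\label{eq:product}
\Tr_\sys\big[\Lambda[a]\Lambda[b]\big]=\Tr_\sys\left[U(ab\otimes\rho^2)U^\dagger\right]\qquad\text{for all }a,b\in M_d.
\end{equation}
If $\psi$ and $\psi'$ are orthogonal, the positive operators $\Lambda[\psi]$ and $\Lambda[\psi']$ have zero overlap by Eq.~\eqref{eq:product}, and so $\Lambda[\psi]\Lambda[\psi']=0$.

We now use the standard factorisation of maps that preserve orthogonality~\cite{Wolff1994}. Let $h=\Lambda[\id]\ge0$, and let $a=\sum_ia_i\psi_i$ be the expansion of a Hermitian matrix in an orthonormal eigenbasis. The operators $\Lambda[\psi_i]$ sum to $h$ and have mutually orthogonal support projectors $s_i$, so $\Lambda[\psi_i]=hs_i=s_ih$. Setting $\pi(a)=\sum_ia_is_i$, we obtain
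\begin{equation}
\Lambda[a]=h\,\pi(a)=\pi(a)\,h,\qquad \pi(a^2)=\pi(a)^2 .
\end{equation}
Since $h$ is injective on its support, the first relation determines $\pi(a)$ and shows that it is linear in $a$. Its complex-linear extension is thus a Jordan $*$-homomorphism.

For any Jordan $*$-homomorphism $\pi$ from $M_d$ to the bounded operators on a Hilbert space, there are orthogonal projectors $P_\pm$ with $P_++P_-=\pi(\id)$, in the centre of the von Neumann algebra generated by its range, such that $\pi_+=P_+\pi$ is a $*$-homomorphism and $\pi_-=P_-\pi$ is a $*$-antihomomorphism~\cite{Jacobson1950,Stormer1965}. Since $h$ commutes with the range of $\pi$, it commutes with $P_\pm$. We conclude that
\begin{equation}\label{eq:jordan}
\Lambda[a]=h\pi_+(a)+h\pi_-(a),\qquad\pi_+(a)\pi_+(b)=\pi_+(ab),\qquad\pi_-(a)\pi_-(b)=\pi_-(ba).
\end{equation}

\subsection{The splitting is local to the environment}
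The key step is to show that $P_-$ acts trivially on $\sys$. Inserting Eq.~\eqref{eq:jordan} into Eq.~\eqref{eq:product} gives
\begin{equation}
\Tr_\sys\left[h^2\pi_-(ba)\right]=\Tr_\sys\left[U(ab\otimes\rho^2)U^\dagger\right]-\Tr_\sys\left[h^2\pi_+(ab)\right].
\end{equation}
The right-hand side is unchanged when $(a,b)$ is replaced by $(ab,\id)$. The linear map $a\mapsto\Tr_\sys[h^2\pi_-(a)]$ therefore vanishes on commutators, which span the traceless matrices. It follows that there is an operator $B\ge0$ on $\env$ with
\begin{equation}\label{eq:B}
\Tr_\sys\left[h^2\pi_-(a)\right]=(\Tr\,a)\,B .
\end{equation}
Introduce a $d$-dimensional reference $\refs$ and define
\begin{equation}
\Omega=\frac1d\sum_{ij}E_{ij}^\refs\otimes\pi_-(E_{ji}),\qquad X=h^2\,\Omega,\qquad Y=h^2P_- .
\end{equation}
By Eq.~\eqref{eq:jordan}, $\Omega$ is a projector. It commutes with $h$ and satisfies $\Tr_\refs\Omega=P_-/d$. Hence $X\ge0$, and together with Eq.~\eqref{eq:B} we find
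\begin{equation}
\Tr X^2=\frac1d\Tr Y^2,\qquad\Tr_\sys X=\frac1d\,\id_\refs\otimes B,\qquad\Tr_\sys Y=d\,B .
\end{equation}
Averaging $X$ over conjugation by the $d^2$ Weyl unitaries of $\sys$ gives $\id_\sys\otimes\Tr_\sys X/d$. One term of this average is $X/d^2$ and the others are positive, so $X\le d\,\id_\sys\otimes\Tr_\sys X$. Multiplying by $X$ and taking the trace,
\begin{equation}
\frac1d\Tr Y^2=\Tr X^2\le d\,\Tr\left[(\Tr_\sys X)^2\right]=\Tr B^2 .
\end{equation}
Consequently,
\begin{equation}
\left\|Y-\id\otimes B\right\|_2^2=\Tr Y^2-2\,\Tr[B\,\Tr_\sys Y]+d\,\Tr B^2=\Tr Y^2-d\,\Tr B^2\le0 ,
\end{equation}
that is, $h^2P_-=\id\otimes B$. Taking square roots and supports, with $Q$ the support projector of $B$,
\begin{equation}\label{eq:local}
hP_-=\id\otimes B^{1/2},\qquad P_-=\id\otimes Q .
\end{equation}

Multiplication by $\id\otimes Q$, on either side, commutes with $\Gamma$. Since $P_-$ commutes with every $\Lambda[a]$, it also commutes with every $\N[a]$, and so $\tilde Q=U^\dagger(\id\otimes Q)U$ commutes with every $a\otimes\rho$. Taking $a=\id$, we see that $\tilde Q$ leaves the support of $\id\otimes\rho$ invariant. On that support $\id\otimes\rho$ is injective, so there $\tilde Q$ commutes with every $a\otimes\id$. Its restriction is thus $\id\otimes P$, for a projector $P$ that commutes with $\rho$. Setting $\rho_{\rm m}=P\rho$ and $\rho_{\rm x}=\rho-\rho_{\rm m}$, we have $U(a\otimes\rho_{\rm m})U^\dagger=(\id\otimes Q)\N[a]$, and therefore
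\begin{equation}\label{eq:sectors}
\left[U(a\otimes\rho_{\rm m})U^\dagger\right]^\Gamma=h\pi_-(a),\qquad
\left[U(a\otimes\rho_{\rm x})U^\dagger\right]^\Gamma=h^{1/2}\pi_+(a)h^{1/2}.
\end{equation}
The second map is completely positive because $\pi_+$ is a $*$-homomorphism. The two parts have orthogonal supports, and they leave $\env$ in the ranges of $Q$ and $\id-Q$, respectively.

\subsection{The mixing part}
It remains to show that $U$ acts on $\rho_{\rm m}$ by dynamical mixing. Let $\ket\Phi=d^{-1/2}\sum_i\ket i_\refs\ket i_\sys$ and $J=U(\Phi\otimes\rho_{\rm m})U^\dagger$. By Eq.~\eqref{eq:sectors}, transposing $J$ on both $\refs$ and $\sys$ gives $h\Omega\ge0$. By Eqs.~\eqref{eq:local} and~\eqref{eq:sectors},
\begin{equation}
U(\id\otimes\rho_{\rm m})U^\dagger=\id\otimes B^{1/2}.
\end{equation}
This implies both $J_\env=B^{1/2}$ and $\Tr\rho_{\rm m}^2=\Tr B$. Hence $\Tr J^2=\Tr\rho_{\rm m}^2=\Tr J_\env^2$, and the Lemma, applied with $\mathbb C^D=\refs\otimes\sys$, puts $J$ in the form of Eq.~\eqref{eq:lemma}.

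Each $\ket{w_k}\ket{e_k}$ is an eigenvector of $J$ with eigenvalue $p_k>0$. It must therefore equal $U\ket\Phi\ket{f_k}$, where the $\ket{f_k}$ are orthonormal and $\rho_{\rm m}=\sum_kp_k\proj{f_k}$. Writing $\ket{w_k}=(\id\otimes W_k)\ket\Phi$ and comparing components on $\refs$ gives $U\ket\psi\ket{f_k}=W_k\ket\psi\otimes\ket{e_k}$ for all $\psi$. As $U$ preserves norms, $W_k$ is unitary. This completes the proof of Theorem 2.

For pure dephasing, $U=\sum_iE_{ii}\otimes V_i$, the Choi operator of the map in Eq.~\eqref{eq:exchange} is $\sum_{ij}\ket{ij}\bra{ji}\otimes V_i\rho_{\rm x}V_j^\dagger$. Its diagonal blocks at $\ket{ij}$ vanish for $i\ne j$, so it can be positive only if $\rho_{\rm x}=0$.

\section{Continuous evolutions}
This section proves Theorem 1. Equation~\eqref{eq:mixed_state} shows that (c) implies (a), and (a) implies (b).

\subsection{Absence of the exchange part}
Assume (b). The previous section applies at each time and provides $\rho_{\rm m}(t)$, whose nonzero eigenvalues $p_k(t)$ are eigenvalues of $\rho$. Since $E_{11}E_{21}E_{12}=0$ and $E_{12}E_{21}E_{11}=E_{11}$, Eqs.~\eqref{eq:jordan} and~\eqref{eq:sectors} give
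\begin{equation}
C_t:=\Lambda_t[E_{11}]\,\Lambda_t[E_{21}]\,\Lambda_t[E_{12}]=\left[h\pi_-(E_{11})\right]^3=\sum_kp_k(t)^3\,\big(W_kE_{11}W_k^\dagger\big)^T\otimes\proj{e_k},
\end{equation}
where $h$, $\pi_-$, $W_k$ and $e_k$ refer to time $t$. Thus $C_t$ is positive and compact, and its nonzero eigenvalues, with multiplicity, are the $p_k(t)^3$.

Strong continuity of $U_t$ makes $\N_t[a]$ continuous in trace norm, as one sees by approximating $\rho$ with operators of finite rank. Hence $C_t$ is continuous in operator norm and, by the min-max principle, its $j$th largest eigenvalue is a continuous function of $t$ for each $j$. This function takes values in a countable set, consisting of zero and the cubed eigenvalues of $\rho$, so it is constant. At $t=0$ we have $C_0=E_{11}\otimes\rho^3$. Therefore $\sum_kp_k(t)=1$ for all $t$, which means that $\rho_{\rm m}(t)=\rho$. This is (c).

\subsection{A finite list of preparations}
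The operators $\psi\otimes\psi'$ with $\psi\perp\psi'$ span a subspace of $M_d\otimes M_d$. Choose a basis of this subspace from among them. Our list consists of the states appearing in this basis, together with one orthonormal basis of $\sys$, and so it has at most $2d^4+d$ members.

Suppose that $\Lambda$ is positive on the list. Then $h\ge0$, and Eq.~\eqref{eq:product} gives $\Lambda[\psi]\Lambda[\psi']=0$ for the chosen pairs. By bilinearity the same holds for all orthogonal pairs. Completing an arbitrary $\psi$ to an orthonormal basis, we obtain $\Lambda[\psi]h=\Lambda[\psi]^2$. Hence the Hermitian operator $\Lambda[\psi]$ commutes with $h$, and on each common eigenvector its eigenvalue is either zero or that of $h$. It follows that $\Lambda[\psi]\ge0$. If (b) fails, it must therefore fail on the list.

For a qubit, the states with Bloch vectors $\pm\mathbf n$ have images $(h\pm\mathbf n\cdot\mathbf L)/2$, where $L_i=\Lambda[\sigma_i]$. Their product vanishes exactly when $(\mathbf n\cdot\mathbf L)^2=|\mathbf n|^2h^2$ and $[\mathbf n\cdot\mathbf L,h]=0$. These conditions are quadratic and linear in $\mathbf n$, so they hold for all $\mathbf n$ once they hold along $\hat x$, $\hat y$, $\hat z$, $\hat x+\hat y$, $\hat y+\hat z$ and $\hat z+\hat x$. The twelve states on these six axes suffice.

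\subsection{Almost all preparations}
Let $\rho$ have finite rank $m$, and let $\mathcal G$ be the closed set of unit vectors whose output is PPT throughout $[0,t_f]$. We assume that $\mathcal G$ has positive measure on the unit sphere and show that (b) holds.

Let $t_0$ be the largest time such that all outputs are PPT on $[0,t_0]$, and suppose that $t_0<t_f$. Write $\sigma=\N_t[\psi]=\sum_{ij}E_{ij}\otimes\sigma_{ij}$ and $\sigma_\env=\Tr_\sys\sigma$. At $t_0$, by the equivalence already proved, $\sigma_\env$ has the same nonzero eigenvalues as $\rho$ for every $\psi$. Continuity in $t$ is uniform in $\psi$, so there is a $\delta>0$ such that $\sigma_\env$ has rank $r\ge m$ for all $\psi$ and all $t\in[t_0,t_0+\delta]$. Fix such a $t$. All the operators involved then act on a fixed finite-dimensional subspace.

With inverses taken on the support, let $\tilde\sigma=(\id\otimes\sigma_\env^{-1/2})\,\sigma\,(\id\otimes\sigma_\env^{-1/2})$. This operator has rank $m$ and trace $r$, and its marginal on $\env$ is a projector of rank $r$. For $\psi\in\mathcal G$ it is PPT, so the Cauchy-Schwarz inequality and the Lemma give $r^2/m\le\Tr\tilde\sigma^2\le r$. Hence $r=m$ and the Lemma holds with equality. The blocks of $\tilde\sigma$ thus commute, which is equivalent to
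\begin{equation}\label{eq:commute}
\sigma_{ij}\,\sigma_\env^{-1}\,\sigma_{kl}=\sigma_{kl}\,\sigma_\env^{-1}\,\sigma_{ij}\qquad\text{for all }i,j,k,l .
\end{equation}
A real-analytic function on the sphere that vanishes on a set of positive measure vanishes identically. Applying this to the minors of $\sigma_\env$ of order $m+1$ shows that $r=m$ for every $\psi$. At constant rank $\sigma_\env^{-1}$ is real-analytic in $\psi$, so Eq.~\eqref{eq:commute} also extends to every $\psi$. The blocks of $\tilde\sigma$ then have a common orthonormal eigenbasis, so $\tilde\sigma$ is separable, and so is $\sigma$. All outputs are therefore PPT on $[0,t_0+\delta]$, contradicting the choice of $t_0$. This completes the proof of Theorem 1.

\section{Quantum Darwinism}
This section proves Theorems 3 and 4. Here $H$ denotes the von Neumann entropy and $I$ the mutual information.

\subsection{Secret key from shared records}
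We use two known results. The first is the Devetak-Winter bound~\cite{Devetak2005}: if $\env'$ purifies a state of $\sys\env$ and $A$ is the outcome of a measurement on $\sys$, then $K_D\ge H(A|\env')-H(A|\env)$. The second is the uncertainty relation of Ref.~\cite{Berta2010}: if $X$ and $Z$ are the outcomes of measurements in two mutually unbiased bases of an $M$-dimensional system, and $\mathcal B$, $\mathcal C$ are two further systems, then $H(X|\mathcal B)+H(Z|\mathcal C)\ge\log M$.

Let $\ket\rho_{\env\env'}$ purify $\rho$, and let the reference $\refs$ now have dimension $M$. Consider the state
\begin{equation}
\ket\Theta=\sum_{z,y}\sqrt{q_z}\,\ket z_\refs\,\ket y_A\,\ket y_{A'}\otimes\Pi_y\,U\ket{\psi_z}\ket\rho_{\env\env'},
\end{equation}
in which the final pointer value is copied to $A$ and $A'$. Measuring $\refs$ in the basis $\{\ket z\}$ gives an outcome $Z$ distributed as $q_z$ and prepares $\psi_z$. Measuring it in the Fourier basis gives a uniform outcome $X$ and prepares $\Psi_x$. In each case $\env'$ is independent of the outcome, because $U$ does not act on it. The left-hand side of Eq.~\eqref{eq:key} is at least $H(A|\env'X)-H(A|\env X)$, by the Devetak-Winter bound.

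The register $A$ is classical once $A'$ is traced out, so $H(A|\env'Z)\ge0$. Using $I(Z:\env')=0$,
\begin{equation}
H(A|\env')\ge I(A:Z|\env')=I(Z:A\env')\ge H(Z)-H(Z|A).
\end{equation}
Using $I(X:\env')=0$ and the uncertainty relation with $\mathcal B=A\env'$ and $\mathcal C=A'$,
\begin{equation}
H(A|\env')-H(A|\env'X)=I(X:A\env')=\log M-H(X|A\env')\le H(Z|A')=H(Z|A).
\end{equation}
Finally, since $H(Z|\env)=H(Z)-\chi$,
\begin{equation}
H(A|\env X)\le H(A|\env)\le H(AZ|\env)\le H(Z)-\chi+H(A|Z).
\end{equation}
Combining the three inequalities yields
\begin{equation}
\frac1M\sum_xK_D(\N[\Psi_x])\ge\chi-2H(Z|A)-H(A|Z).
\end{equation}
The variables $A$ and $Z$ differ with probability $\epsilon$. Fano's inequality bounds each conditional entropy by $H_{\rm b}(\epsilon)+\epsilon\log(M-1)$, and Eq.~\eqref{eq:key} follows. If $\epsilon=0$, the pointer measurement on $\N[\Psi_x]$ selects the branch $U\ket{\psi_z}\ket\rho$ with probability $q_z$, whatever the value of $x$. Then $H(A|\env')=H(Z)$ and $H(A|\env)=H(Z)-\chi$ for each $x$ separately. This proves Theorem 3.

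\subsection{A collision that creates only bound entanglement}
The environment consists of a copy $\sys'$ of the system, an $n$-level system $\mathcal C$, and $N$ record qubits prepared in $\ket0$. Following Ref.~\cite{Horodecki2008}, we use a flip operator dressed with Fourier phases. With $\omega=e^{2\pi i/n}$, define on $\mathbb C^n\otimes\mathbb C^n$
\begin{equation}
G=\sum_{jk}\omega^{jk}\ket{jk}\bra{kj},\qquad F=\frac1{\sqrt n}\sum_{jk}\omega^{jk}\ket{jj}\bra{kk},\qquad\Delta=\sum_j\proj{jj}.
\end{equation}
Both $G$ and $F+\id-\Delta$ are unitary, and transposition on the first factor maps $G$ to $\sqrt n\,F$. The pair $\sys'\mathcal C=\mathbb C^2\otimes\mathbb C^n\otimes\mathbb C^n$ is prepared in
\begin{equation}
\tau=\frac{1-p}{n^2}\proj0\otimes\id+\frac pn\proj1\otimes\Delta .
\end{equation}
The collision first swaps $\sys$ with $\sys'$. Then, controlled on the pointer value $z$ now held in $\sys'$, it adds $z$ to every record and applies to $\sys\mathcal C$ the unitary $V_z$ defined by
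\begin{equation}
V_0=\id,\qquad V_1^\dagger=\ket0\bra1\otimes G+\ket1\bra0\otimes(F+\id-\Delta).
\end{equation}
For any preparation $a$, the result is
\begin{equation}\label{eq:output}
\N[a]=\sum_{z,z'}\big(V_z\tau V_{z'}^\dagger\big)_{\sys\mathcal C}\otimes\big(\Pi_za\Pi_{z'}\big)_{\sys'}\otimes\big(\ket z\bra{z'}\big)^{\otimes N}.
\end{equation}
The operators $\tau$ and
\begin{equation}
V_1\tau V_1^\dagger=\frac{1-p}{n^2}\proj1\otimes\id+\frac pn\proj0\otimes\Delta
\end{equation}
are diagonal in the product basis, and hence invariant under $\Gamma$. For the off-diagonal term we find
\begin{equation}
\tau V_1^\dagger=\frac{1-p}{n^2}\ket0\bra1\otimes G+\frac pn\ket1\bra0\otimes F,\qquad
\big(\tau V_1^\dagger\big)^\Gamma=\frac{1-p}{n^{3/2}}\ket1\bra0\otimes F+\frac p{n^{3/2}}\ket0\bra1\otimes G .
\end{equation}
These two operators coincide because $1-p=p\sqrt n$, and the same is then true of their adjoints. Thus $\N[a]^\Gamma=\N[a]\ge0$ for every state $a$. Tracing out $\sys'$ in Eq.~\eqref{eq:output} removes the terms with $z\ne z'$, and $\Tr_{\mathcal C}[V_z\tau V_z^\dagger]=[(1-p)\Pi_z+p\,\Pi_{1-z}]/n$. This gives Eq.~\eqref{eq:sbs} and proves Theorem 4.

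\end{document}
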